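# The Quantum Edwards–Anderson Model Is Paramagnetic at Transverse Fields of Order $\sqrt d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Ising spin glass on $\mathbb Z^d$ in a transverse field $\Gamma$, with independent, centered, bounded nearest-neighbor couplings. Mean-field theory predicts a quantum critical field of order $\sqrt d$, while the known proofs of a paramagnetic ground state need $\Gamma$ of order $d$. We prove the predicted upper bound. If $\Gamma\ge C\sqrt d$, with $C$ absolute, then almost surely the longitudinal correlations and the influence of the boundary decay exponentially. This holds at all temperatures, including zero, and in all longitudinal fields. In this range the spin-glass susceptibility is bounded uniformly in $d$, and for the $\pm J$ model we show that this fails below $c\sqrt d$. For spread-out models of large range, in any dimension, $\Gamma>4$ suffices in mean-field units.

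## I. Introduction

This paper asks how strong a transverse field must be to destroy order in a short-range spin glass. For a finite $\Lambda\subset\mathbb Z^d$, let
$$H=-\sum_{\{i,j\}\subset\Lambda}J_{ij}Z_iZ_j-\sum_{i\in\Lambda}h_iZ_i-\Gamma\sum_{i\in\Lambda}X_i ,$$
where $X_i,Z_i$ are Pauli matrices and $\Gamma>0$. The couplings $J_{ij}=J_{ji}$ are independent random variables of range $R$, meaning that they vanish unless $0<\|i-j\|_\infty\le R$. We measure distance by $\rho(i,j)=\lceil\|i-j\|_\infty/R\rceil$. The $\pm J$ model has uniformly random signs on nearest-neighbor edges.

Write $\langle\cdot\rangle_{\Lambda,h,\beta}$ for the Gibbs state, with $\beta=\infty$ denoting the ground state, which is unique by the Perron–Frobenius theorem. Write $\langle O;O'\rangle=\langle OO'\rangle-\langle O\rangle\langle O'\rangle$. A *longitudinal observable on $V$* is a function of $(Z_i)_{i\in V}$ with values in $[-1,1]$.

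**Definition 1.** The model is *paramagnetic with rate $m>0$* if the following holds almost surely. For every finite $V$ and all sufficiently large integers $L$,
$$|\langle O\rangle_{\Lambda,h,\beta}-\langle O\rangle_{\Lambda',h',\beta}|\le e^{-mL},\qquad |\langle O;O'\rangle_{\Lambda,h,\beta}|\le e^{-mL}.$$
These bounds are required for all $\beta\in(0,\infty]$ and all pairs $(\Lambda,h),(\Lambda',h')$ that contain $V$ and coincide within distance $L$ of $V$. Here $O$ is any longitudinal observable on $V$, and $O'$ is any longitudinal observable on the sites farther than $L$ from $V$.

The *spin-glass susceptibility* is
$$\chi=\sup_i\ \mathbf E\sup_{\Lambda\ni i,\,h,\,\beta}\ \sum_{j\in\Lambda}\langle Z_i;Z_j\rangle^2_{\Lambda,h,\beta}.$$

### A. Literature Review

In the infinite-range model, with coupling variances summing to one at each site, the zero-temperature transition is expected near $\Gamma=1.5$ [1]. This suggests a critical field of order $\sqrt d$ on $\mathbb Z^d$. See [2] for series expansions of the $\pm J$ model in general dimension.

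Stability of the spectral gap gives a paramagnetic ground state when $\Gamma\ge Cd$ [3]. Campanino, Klein and Perez [4] and Klein [5] treated random ferromagnets through a multiscale analysis of space-time percolation. Both approaches depend only on the magnitudes $|J_{ij}|$. They therefore cannot distinguish the $\pm J$ model from the pure ferromagnet, whose critical field grows linearly in $d$.

Cancellations between signs were exploited for classical spins at high temperature by Fröhlich and Zegarlinski [6]. Bauerschmidt and Bodineau [7] captured them by a condition on the spectrum of $J$. For transverse-field glasses, Manai and Warzel [8] recently obtained general bounds on longitudinal correlations and on the location of the paramagnetic phase. We claim no novelty for the principle that a small operator norm controls correlations, which is used in Lemma 2.

That principle does not settle the lattice problem. The $\pm J$ model contains arbitrarily large ferromagnetic boxes, so $\|J\|=2d$ almost surely. At zero temperature, each such box becomes an infinitely long column in imaginary time. These columns are the source of the Griffiths–McCoy singularities found numerically in [2], [9]. To our knowledge, no previous result gives paramagnetism of the lattice ground state for $\Gamma=o(d)$.

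We prove it for $\Gamma\ge C\sqrt d$ in Theorem 5, and treat spread-out models in Theorem 6. There are two main ingredients. One is a multiscale analysis, modeled on [4], [5], that needs neither percolation nor positive couplings. The other is a proof that a local operator norm above $C\sqrt d$ is far rarer than standard concentration indicates. We use the following published results.

**Theorem 1** (Theorem 1.1 and Corollaries 3.2, 3.3 in [10]). *Let $Y$ be a symmetric $n\times n$ matrix with entries $b_{ij}\xi_{ij}$, where the $\xi_{ij}$, $i\ge j$, are independent. Put $\sigma^2=\max_i\sum_jb_{ij}^2$ and $\sigma_*=\max|b_{ij}|$. If the $\xi_{ij}$ are standard Gaussians or uniform signs, then for $0<\epsilon\le1/2$,*
$$\mathbf E\|Y\|\le2(1+\epsilon)\sigma+C_\epsilon\sigma_*\sqrt{\log n}.$$
*If they are centered and bounded by one, then $\mathbf E\|Y\|\le C(\sigma+\sigma_*\sqrt{\log n})$.*

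**Theorem 2** (Theorems 5.6 and 6.10 in [11]). *Let $F$ be a convex, $b$-Lipschitz function of independent variables that are all standard Gaussian or all $[-1,1]$-valued. Then $\mathbf P(F>\mathbf EF+t)\le e^{-t^2/(8b^2)}$ for $t>0$.*

**Theorem 3** (Helffer and Sjöstrand [12]). *Let $e^{-\Phi}$ be a smooth probability density on $\mathbb R^n$ with $cI\preceq\operatorname{Hess}\Phi\preceq I$ for some $c>0$. Let $\mathcal L=-\nabla^2+\nabla\Phi\cdot\nabla$, a nonnegative self-adjoint operator on $L^2(e^{-\Phi})$. For smooth $f,f'$ with bounded gradients,*
$$\operatorname{Cov}(f,f')=\big(\nabla f,\,(\mathcal L+\operatorname{Hess}\Phi)^{-1}\nabla f'\big)_{L^2(e^{-\Phi})}.$$

### B. Notation

The symbols $\mathbf P,\mathbf E$ refer to the couplings, and $\mathbb E,\operatorname{Cov}$ to spins at fixed couplings. We write $B(i,L)=\{j:\rho(i,j)\le L\}$ for real $L$, and $r_i=\sum_j|J_{ij}|$. The principal submatrix of $J$ on $\Lambda$ is $J_\Lambda$. Finally, $\operatorname{osc}f=\max f-\min f$, and logarithms are natural.

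## II. A criterion for paramagnetism

### A. Outline of the approach

The argument has four steps.

1. Represent the model by classical spins in space-time, and maximize their covariances over all external fields. A telescoping sum then bounds the effect of any change of boundary condition.
2. Prove decay in space and time wherever $\|J_\Lambda\|<\Gamma/2$.
3. Given a large ball, form an auxiliary system by deleting a few defective regions. Decay in the auxiliary system follows from decay in smaller balls.
4. Restore the defects. This greatly increases the correlation time but leaves the spatial rate unchanged.

Steps 3 and 4 are repeated over all scales. By rescaling, we take $\Gamma=1$ in all proofs of this section.

### B. The space-time model

Let $M\ge3$, $\delta=\beta/M$, and $\mathbb T=\delta\mathbb Z/\beta\mathbb Z$, with circle distance $|s-t|$. For fields $h\in\mathbb R^{\Lambda\times\mathbb T}$, give $x\in\{\pm1\}^{\Lambda\times\mathbb T}$ probability proportional to
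$$\exp\Big(\kappa\sum_{i,t}x_{i,t}x_{i,t+\delta}+\delta\sum_{\{i,j\},t}J_{ij}x_{i,t}x_{j,t}+\sum_{i,t}h_{i,t}x_{i,t}\Big),\qquad\tanh\kappa=e^{-2\delta}.\tag{1}$$
Take $h_{i,t}=\delta h_i$. By the Lie product formula, the law of $(x_{i,0})_i$ converges as $M\to\infty$ to the law of $(Z_i)_i$ in the Gibbs state. Bounds that are uniform in $M$ and $\beta$ thus pass to Gibbs states and ground states.

For space-time sites $a,b$, put
$$K_\Lambda(a,b)=\sup_h|\operatorname{Cov}(x_a,x_b)|.$$
Conditioning on spins is a limit of large fields. Hence $K_\Lambda$ also bounds conditional covariances, and $K_{\Lambda'}\le K_\Lambda$ for $\Lambda'\subset\Lambda$. Adjusting $h_a$ to make $x_a$ unbiased shows that
$$\big|\mathbb E[x_b\mid x_a=1]-\mathbb E[x_b\mid x_a=-1]\big|\le2K_\Lambda(a,b),\tag{2}$$
also under further conditioning.

**Lemma 1.** *Let $\Lambda'\subset\Lambda$, $b\in U\subset\Lambda'\times\mathbb T$, and $S=(\Lambda\times\mathbb T)\setminus U$. Let $\partial U$ consist of the sites of $S$ that neighbor $U$ in the time direction. Then*
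$$\operatorname{osc}\mathbb E[x_b\mid x_S]\le2\sum_{c\in\partial U}K_{\Lambda'}(c,b)+2\delta\sum_{(k,u)\in U,\ (j,u)\in S}|J_{jk}|\,K_{\Lambda'}((k,u),b).$$

*Proof.* We move from one configuration on $S$ to another in two stages. First change the spins of $\partial U$ one at a time, and apply (2) to each term of the telescoping sum. The other spins of $S$ act on $U$ only through the fields $\delta J_{jk}x_{j,u}$. Interpolate these fields linearly, and use $\partial\,\mathbb Ex_b/\partial h_c=\operatorname{Cov}(x_c,x_b)$. ∎

Fix $\lambda\in(0,1/2)$. Choose $\mu\in(0,1/2]$ and $\delta_0\in(0,1]$ so small that
$$q:=2\lambda\sup_{0<\delta\le\delta_0}\delta\coth((1-\mu)\delta)\le e^{-\mu}.$$
This is possible because $q\to2\lambda$ as $\mu,\delta_0\to0$.

**Definition 2.** A finite set $\Lambda$ is *$(m,W)$-mixing* if, for all $\beta$ and $M$ with $\delta\le\delta_0$ and all pairs of sites,
$$K_\Lambda((i,s),(j,t))\le W\exp\big(-\max\{m\rho(i,j),\ |s-t|/W\}\big).$$

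This property depends only on $J_\Lambda$. It passes to subsets, to smaller $m$, and to larger $W$.

**Lemma 2.** *If $\|J_\Lambda\|\le\lambda$, then $\Lambda$ is $(\mu,W_0)$-mixing with $W_0=\max\{2/(1-q),1/\mu\}$. Moreover, for all $h$ and $\delta\le\delta_0$, the covariance matrix of $(x_{i,0})_{i\in\Lambda}$ has norm at most $1/(1-q)$.*

The proof is in Appendix A.

### C. Passing from one scale to the next

Set
$$\alpha=20d,\qquad N=80d,\qquad p=80d^2,\qquad L_0=\max\{e^{60d},(3R)^d,L_*\},$$
where $L_*$ is a sufficiently large constant depending only on $\lambda$. Below, $L\ge L_0$.

We have $|B(i,L)|\le L^{2d}$ and $d\le\log L$. The symbol $\Pi$ denotes a factor, changing from line to line, that is at most $\exp(C\log^3L)$ with $C$ absolute. It absorbs all fixed powers of $|B(i,L^\alpha)|$. Every largeness condition on $L$ below is therefore met by a choice of $L_*$ independent of $d$ and $R$.

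**Lemma 3.** *Let $m\in[\mu/2,\mu]$. Call $i\in\Lambda$ regular if $\Lambda\cap B(i,L)$ is $(m,e^{\sqrt L})$-mixing and $r_k\le L$ on this set.*

*(a) Let $i$ be regular, $a=(i,s)$, $T=Le^{\sqrt L}$, and $U=(\Lambda\cap B(i,L))\times\{u:|u-s|\le T\}$. Then*
$$\operatorname{osc}\mathbb E[x_a\mid x_{U^c}]\le\Pi e^{2\sqrt L-mL}.$$

*(b) If every site of $\Lambda$ is regular, then $\Lambda$ is $(m-L^{-1/3},e^L)$-mixing.*

*Proof.* (a) Apply Lemma 1 with $\Lambda'=\Lambda\cap B(i,L)$. The first sum has at most $2L^{2d}$ terms, each at most $e^{\sqrt L-L}$. In the second sum, nonzero terms have $\rho(i,k)>L-1$, so $K_{\Lambda'}\le e^{\sqrt L-m(L-1)}$. The weights $\delta|J_{jk}|$ add up to at most $(2T+1)L^{2d+1}$.

(b) We derive an inequality of Simon–Lieb type [13]. Define the metric
$$y((i,s),(j,t))=\max\Big\{\frac{\rho(i,j)}{L+2},\frac{|s-t|}{T+1}\Big\}.$$
The function $f=\mathbb E[x_a\mid x_{U^c}]$ depends only on spins in
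$$S'=(\Lambda\cap B(i,L+1))\times\{u:|u-s|\le T+1\}.$$
If $y(a,b)>1$, then $b\notin S'$. With $f'=\mathbb E[x_b\mid x_{S'}]$, we get
$$|\operatorname{Cov}(x_a,x_b)|=|\operatorname{Cov}(f,f')|\le\operatorname{osc}f\cdot\operatorname{osc}f'.$$
Lemma 1, applied to the complement of $S'$, gives
$$\operatorname{osc}f'\le\Pi e^{\sqrt L}\max_{y(a,c)\le1}K_\Lambda(c,b).$$
Put $m'=m-L^{-1/3}$ and $\epsilon=e^{-m'(L+2)}$. Since $\Pi e^{3\sqrt L-mL}\le\epsilon$,
$$K_\Lambda(a,b)\le\epsilon\max_{y(a,c)\le1}K_\Lambda(c,b)\qquad\text{whenever }y(a,b)>1.$$
Iterating and using $K_\Lambda\le1$ yields $K_\Lambda(a,b)\le\epsilon^{y(a,b)-1}$. The claim follows because $1/\epsilon\le e^L$ and $m'(L+2)/(T+1)\ge e^{-L}$. ∎

**Lemma 4.** *Let $m\in[\mu/2,\mu]$. Suppose that $\Lambda$ lies in a ball of radius $L^\alpha$ and that $r_k\le L$ on $\Lambda$. Let $D\subset\Lambda$ be a union of at most $N$ sets of diameter at most $4L$. If $\Lambda\setminus D$ is $(m,e^L)$-mixing, then $\Lambda$ is $(m,\exp(L^{\alpha/2}))$-mixing.*

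*Proof.* Put $W=e^L$, and choose a multiple $T$ of $\delta$ in $[W^2,2W^2]$. The *overlap* of two laws is one minus their total variation distance. A *slice* is the configuration on $\Lambda$ at one time.

*Step 1: overlap across a slab.* Suppose $\beta\ge4T$ and fix $u\in\mathbb T$. We claim that, under any two conditions on the slices at $u\pm T$, the laws of the slice at $u$ have overlap at least
$$\eta=\exp(-L^{8d}).\tag{3}$$
Let $D^+$ be the set of sites of $\Lambda$ within distance $L^2$ of $D$. Then $|D^+|\le N(L^2+4L)^{2d}\le L^{6d}$.

First take $j\in\Lambda\setminus D^+$. Apply Lemma 1 with $\Lambda'=\Lambda\setminus D$ and $U=\Lambda'\times\{v:|v-u|<T\}$. It gives
$$\operatorname{osc}\mathbb E[x_{j,u}\mid x_{U^c}]\le\Pi\big(We^{-W}+W^3e^{-m(L^2-1)}\big)\le1/|\Lambda|.$$
This is uniform in the fields, so it persists when both measures are conditioned on the same values of other spins in $U$. We can therefore couple the spins of $(\Lambda\setminus D^+)\times\{u\}$ one at a time, with total failure probability at most $1/2$. After averaging over the spins on $D$, their two laws still have overlap at least $1/2$.

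Next take $j\in D^+$, and condition on all spins outside $\{j\}\times\{v:|v-u|<1\}$. What remains is a chain with fixed ends, the fields $h$, and extra fields of total magnitude at most $3L$.

Omit the extra fields for the moment. Changing one end then changes the law of $x_{j,u}$ by at most $e^{-2}$ in total variation, by (9) in Appendix A. Thus some sign $\sigma_j$, depending only on $h$, has probability at least $1/2-2e^{-2}>1/5$ for all choices of the ends. With the extra fields, its probability is at least $e^{-6L}/5\ge e^{-7L}$.

So, given the rest of the slice, both measures give the configuration $(\sigma_j)_{j\in D^+}$ probability at least $e^{-7L|D^+|}$. The overlap of the full slices is at least $\frac12\exp(-7L^{6d+1})$, which proves (3).

*Step 2: decay in time.* Let $a=(i,s)$, $b=(j,t)$, and $n=\lfloor|s-t|/T\rfloor-1$. Suppose $n\ge1$. For $0\le k\le n+1$, let $Y_k$ be the pair of slices at times $s\pm kT$. Then $x_a,Y_0,\dots,Y_n,x_b$ is a Markov chain.

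Given $Y_{k-1}$ and $Y_{k+1}$, the two slices in $Y_k$ are independent. By (3), any two such conditional laws have overlap at least $\eta^2$, and the same holds for their mixtures over $Y_{k+1}$. Each transition $Y_{k-1}\to Y_k$ with $1\le k\le n$ therefore contracts total variation by the factor $1-\eta^2$. Hence $K_\Lambda(a,b)\le(1-\eta^2)^n$, and
$$K_\Lambda(a,b)\le2e^{-|s-t|/\tau},\qquad\tau=\exp(3L^{8d})\ge T/\eta^2.\tag{4}$$
If $n<1$, then (4) is trivial.

*Step 3: decay in space.* We restore the pieces of $D$ one at a time. Suppose that $\Lambda'\subset\Lambda$ satisfies $K_{\Lambda'}\le Ae^{-m\rho}$ with $A\ge1$, and let $D'\subset\Lambda\setminus\Lambda'$ have diameter at most $4L$.

Use this hypothesis for time differences up to $2L^\alpha\tau$, and (4) for larger ones. Since $\rho\le2L^\alpha$ on $\Lambda$, for $i,k\in\Lambda'$ we get
$$\delta\sum_uK_{\Lambda'}((i,s),(k,u))\le(4L^\alpha\tau+1)Ae^{-m\rho(i,k)}+4(\tau+1)e^{-2L^\alpha}\le\Pi\tau Ae^{-m\rho(i,k)}.$$
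In the system on $\Lambda'\cup D'$, Lemma 1 with $U=\Lambda'\times\mathbb T$ now gives
$$\operatorname{osc}\mathbb E[x_{i,s}\mid x_{D'\times\mathbb T}]\le\Pi\tau Ae^{-m\rho(i,D')}.$$
This also holds, trivially, for $i\in D'$.

Apply the law of total covariance, conditioning on $x_{D'\times\mathbb T}$. As $\rho(i,D')+\rho(j,D')\ge\rho(i,j)-4L$,
$$K_{\Lambda'\cup D'}\le\big(A+\Pi\tau^2A^2e^{4L}\big)e^{-m\rho}\le\tau^3A^2e^{-m\rho}.$$
Each restoration thus squares $\tau^3A$. Starting from $A=e^L\le\tau$, we finish with
$$\log A\le4\cdot2^N\log\tau=12\cdot2^NL^{8d}\le L^{10d},$$
because $12\cdot2^{80d}\le e^{60d}\le L$. Together with (4), this proves the lemma. ∎

### D. The criterion

**Theorem 4.** *Let $\lambda\in(0,1/2)$ and $\ell=L_0^{20d}$. Suppose that for every $i$,*
$$\mathbf P\big(\|J_{B(i,\ell)}\|>\lambda\Gamma\big)\le\ell^{-80d^2},\tag{5}$$
$$\mathbf P(r_i>\Gamma L)\le e^{-L}\quad\text{for all }L\ge L_0.\tag{6}$$
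*Then the model is paramagnetic with rate $\mu/4$, and $\chi\le2+\big(1+\frac1{1-q}\big)^2$. Both constants depend only on $\lambda$.*

*Proof.* Put $m_L=\mu/2+2L^{-1/3}$, which is at most $\mu$. Call $B(i,L)$ *good* if it is $(m_L,e^{\sqrt L})$-mixing, and *bad* otherwise. We first show that
$$\mathbf P(B(i,L)\text{ is bad})\le L^{-p}\qquad\text{for all }i\text{ and all real }L\ge L_0.\tag{7}$$
For $L_0\le L\le\ell$, this follows from (5) and Lemma 2. It remains to pass from $L$ to $L^\alpha$.

Let $\Lambda=B(i,L^\alpha)$. Suppose that $r_k\le L$ on $\Lambda$, and that there are no $N$ disjoint bad balls of radius $L$ centered in $\Lambda$. Take a maximal disjoint family of such bad balls, double their radii, and let $D$ be the part of their union inside $\Lambda$.

Every ball of radius $L$ centered in $\Lambda\setminus D$ is good. By Lemma 3(b), $\Lambda\setminus D$ is $(m_L-L^{-1/3},e^L)$-mixing. Since $m_L-L^{-1/3}\ge m_{L^\alpha}$, Lemma 4 shows that $\Lambda$ is good.

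Disjoint balls are bad independently, and $|\Lambda|\le L^{2d\alpha}=L^{p/2}$. Therefore
$$\mathbf P(\Lambda\text{ is bad})\le\big(L^{p/2}L^{-p}\big)^N+L^{p/2}e^{-L}=L^{-2\alpha p}+L^{p/2}e^{-L}\le L^{-\alpha p}.$$
The last step uses $\alpha p\log L\le\log^4L$. This proves (7).

Let $\omega_i(L)$ be the oscillation of the conditional mean of $x_{i,0}$ given all spins outside $B(i,L)\times\mathbb T$, maximized over $\Lambda,h,\beta$ and $\delta\le\delta_0$. Lemma 3(a), (6) and (7) give
$$\mathbf P\big(\omega_i(L)>e^{-\mu L/3}\big)\le2L^{-p}.\tag{8}$$
By the Borel–Cantelli lemma, almost surely $\omega_i(L)\le e^{-\mu L/3}$ for each $i$ and all large integers $L$.

Now take two systems as in Definition 1, and condition each on its spins farther than $L$ from $V$. The resulting measures live on the same set, and their fields agree on $B(i,L-1)\times\mathbb T$ for every $i\in V$. Couple the spins $x_{i,0}$, $i\in V$, one at a time. This shows that the conditional means of $O$ differ by at most $\sum_{i\in V}\omega_i(L-1)$, which is eventually below $e^{-\mu L/4}$. Both bounds in Definition 1 follow.

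It remains to bound $\chi$. If $\rho(i,j)>L$, then $|\langle Z_i;Z_j\rangle|\le\omega_i(L)\le2$. By (8), the sites outside $B(i,\ell)$ contribute at most
$$\sum_{n\ge0}(\ell+n+1)^{2d}\big(e^{-2\mu(\ell+n)/3}+8(\ell+n)^{-p}\big)\le1.$$

For the sites inside, consider the event that $\|J_{B(i,\ell)}\|\le\lambda$ and $\omega_i(\ell)\le e^{-\mu\ell/3}$. Condition on the spins outside $B(i,\ell)\times\mathbb T$. Lemma 2 and the law of total covariance show that, on this event, the vector $(\langle Z_i;Z_j\rangle)_{j\in\Lambda\cap B(i,\ell)}$ has Euclidean norm at most
$$(1-q)^{-1}+\ell^de^{-\mu\ell/3}\le(1-q)^{-1}+1.$$
The complementary event contributes at most $3\ell^{-p}\ell^{2d}\le1$. ∎

## III. Comparison with previous bounds

### A. From order $d$ to order $\sqrt d$

Applied directly to the norm, Theorem 2 gives a failure probability of only $e^{-cd}$ at the level $C\sqrt d$. Condition (5) needs much more. The next lemma, proved in Appendix B, supplies it.

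**Lemma 5.** *Put independent centered couplings with $|J_{ij}|\le1$ on the edges of $Q=\{0,1\}^d$, where $d\ge100$. There is an absolute constant $C_1$ such that*
$$\mathbf P\big(\|J_Q\|>C_1\sqrt d\big)\le\exp(-d^5).$$

**Theorem 5.** *There are absolute constants $C,m,\chi_*>0$ with the following property. Let $d\ge1$, and let the nearest-neighbor couplings on $\mathbb Z^d$ be independent and centered, with $|J_{ij}|\le1$. If $\Gamma\ge C\sqrt d$, then the model is paramagnetic with rate $m$, and $\chi\le\chi_*$.*

*Proof.* We apply Theorem 4 with $R=1$ and $\lambda=1/4$. Condition (6) holds for $C\ge1$, since $r_i\le2d\le L_0$.

Tile $\mathbb Z^d$ by the cubes $2z+Q$, $z\in\mathbb Z^d$, and again by their translates by $(1,\dots,1)$. An edge $\{i,i+e_k\}$ lies in a cube of the first tiling if $i_k$ is even, and in a cube of the second if $i_k$ is odd. Thus $J$ is a sum of two block-diagonal matrices whose blocks are cubes. At most $2\ell^{2d}$ of these cubes meet $B(i,\ell)$, so
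$$\mathbf P\big(\|J_{B(i,\ell)}\|>2C_1\sqrt d\big)\le2\ell^{2d}\exp(-d^5).$$
For large $d$ we have $\ell=\exp(1200d^2)$. The right side is then at most $\ell^{-80d^2}$ once $d$ exceeds an absolute constant $d_0$. This gives (5) for $C\ge8C_1$.

If $d\le d_0$, the deterministic bound $\|J\|\le2d$ gives (5) for $C\ge8\sqrt{d_0}$. ∎

### B. Spread-out models

Let $\Delta=(2R+1)^d-1$. The spread-out model has $J_{ij}=\xi_{ij}/\sqrt\Delta$ for $0<\|i-j\|_\infty\le R$, where the $\xi_{ij}$ are all standard Gaussians or all uniform signs. Bounds that use only $|J_{ij}|$ need $\Gamma$ of order $\sqrt\Delta$.

**Theorem 6.** *For every $d\ge1$ and $\Gamma_0>4$ there is $R_0$ such that the spread-out model is paramagnetic for all $R\ge R_0$ and $\Gamma\ge\Gamma_0$. The rate and the bound on $\chi$ depend only on $\Gamma_0$.*

*Proof.* Fix $\lambda\in(2/\Gamma_0,1/2)$. For large $R$ we have $L_0=(3R)^d$, so $\ell$ and $|B(i,\ell)|$ grow polynomially in $R$. Theorem 1 gives $\mathbf E\|J_{B(i,\ell)}\|\le2+o(1)$ as $R\to\infty$.

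The norm is a convex, $\sqrt{2/\Delta}$-Lipschitz function of $\xi$. By Theorem 2, it exceeds $\lambda\Gamma_0$ with probability at most $e^{-c\Delta}$, where $c>0$ depends only on $\lambda\Gamma_0$. This gives (5) for large $R$.

Finally, $r_i$ is a convex, $1$-Lipschitz function of $\xi$ with mean at most $\sqrt\Delta\le L_0$. Hence $\mathbf P(r_i>4L)\le e^{-9L^2/8}$ for $L\ge L_0$, which gives (6). ∎

### C. The order $\sqrt d$ is necessary

We adapt the Falk–Bruch argument that Leschke, Manai, Ruder and Warzel [14] used for the infinite-range model.

**Proposition 1.** *In the $\pm J$ model with $d\ge1024$ and $\Gamma\le\sqrt d/64$, we have $\chi\ge d/2$.*

*Proof.* Take the ground state with $h=0$ in a box $\Lambda$ of side at least two. Its edge set $\mathcal E$ satisfies $|\mathcal E|\ge d|\Lambda|/2$.

Fix $e=\{i,j\}$ and all other couplings. Let $w(u)=\langle Z_iZ_j\rangle$ when $J_e=u$. For the excited states $|n\rangle$, let $\varepsilon_n>0$ be the excitation energies and put $a_n=|\langle n|Z_iZ_j|0\rangle|^2$. Then
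$$\sum_na_n=1-w^2,\qquad\sum_n\frac{a_n}{\varepsilon_n}=\frac{w'}2,\qquad\sum_na_n\varepsilon_n=2\Gamma\langle X_i+X_j\rangle\le4\Gamma.$$
By Cauchy–Schwarz, $(1-w^2)^2\le2\Gamma w'$.

Put $y_e=w(1)-w(-1)\ge0$. Some $u\in[-1,1]$ has $w'(u)=y_e/2$. Since $w$ is monotone,
$$1-w(\pm1)^2\le\sqrt{\Gamma y_e}+2y_e.$$
The sub-Gaussian maximal inequality gives
$$\frac12\sum_e\mathbf Ey_e=\mathbf E\sum_{\{i,j\}}J_{ij}\langle Z_iZ_j\rangle\le\mathbf E\max_{\sigma\in\{\pm1\}^\Lambda}\sum_{\{i,j\}}J_{ij}\sigma_i\sigma_j\le\sqrt{2|\mathcal E||\Lambda|\log2}\le\frac{2|\mathcal E|}{\sqrt d}.$$
By Jensen's inequality, the average of $\mathbf E(1-\langle Z_iZ_j\rangle^2)$ over edges is at most
$$2(\Gamma/\sqrt d)^{1/2}+8/\sqrt d\le1/2.$$
Since $\langle Z_i\rangle=0$ by symmetry, $\chi\ge|\mathcal E|/|\Lambda|\ge d/2$. ∎

*Remark 1.* Theorem 5 and Proposition 1 determine, up to constants, the field above which $\chi$ is bounded uniformly in $d$. We do not prove long-range order below that field. Theorem 5 also does not cover Gaussian nearest-neighbor couplings, for which a single large bond is too likely for (5) to hold.

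## Appendix A. Proof of Lemma 2

*One spin.* An open Ising chain with coupling $\kappa$ and arbitrary fields is a Markov chain. Each $\mathbb E[x_{k+1}\mid x_k]$ has the form $\tanh(\kappa x_k+h')$, which is affine in $x_k$ with slope in $[0,\tanh\kappa]$. Hence
$$0\le\tfrac12\big(\mathbb E[x_n\mid x_0=1]-\mathbb E[x_n\mid x_0=-1]\big)\le e^{-2\delta n}.\tag{9}$$
Summing out the interior spins leaves a coupling $\kappa'$ between the ends. Choosing the end field to cancel the induced field, we see that $0\le\tanh\kappa'\le e^{-2\delta n}$.

On the circle $\mathbb T$, the couplings induced by the two arcs between $s\ne t$ add. The covariance matrix $G$ of a single circle therefore satisfies
$$0\le G(s,t)\le e^{-2|s-t|}+e^{-2(\beta-|s-t|)},$$
and all its entries are at most one. Consequently, for arbitrary fields,
$$\sum_tG(s,t)e^{2\mu|s-t|}\le1+2\sum_{n\ge1}e^{-2(1-\mu)\delta n}=\coth((1-\mu)\delta)=:\gamma.\tag{10}$$

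*Decoupling.* We use a Gaussian auxiliary variable, in the spirit of [7]. Put $P=\delta(J_\Lambda+\lambda I)\otimes I_{\mathbb T}$, so that $0\preceq P\preceq2\lambda\delta I$. Up to a constant, the middle term in (1) is $\frac12x^{\mathsf T}Px$.

Let $g=P^{1/2}x+\zeta$, where $\zeta$ is an independent standard Gaussian vector. Given $g$, the circles are independent, with fields $h+P^{1/2}g$. Their covariance matrix $G=G(g)$ is block diagonal in space, and each block obeys (10).

The density $e^{-\Phi}$ of $g$ satisfies $\operatorname{Hess}\Phi=I-P^{1/2}GP^{1/2}$, and $\|P^{1/2}GP^{1/2}\|\le2\lambda\delta\gamma\le q<1$. Also $\nabla\mathbb E[x_a\mid g]=P^{1/2}Ge_a$.

Let $\mathcal R=(\mathcal L+1)^{-1}$, acting coordinatewise. It is a contraction and commutes with constant matrices. The law of total covariance, Theorem 3 and a Neumann series give
$$\operatorname{Cov}(x_a,x_b)=\mathbb E\,G_{ab}+\sum_{n\ge1}\big(Ge_a,\ P\mathcal R\,(GP\mathcal R)^{n-1}Ge_b\big)_{L^2(e^{-\Phi})}.\tag{11}$$

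*Decay.* Let $a=(i,s)$ and $b=(j,t)$. Only $P$ changes the space coordinate, and it does so by distance at most one. Thus the $n$th term of (11) vanishes for $n<\rho(i,j)$.

Let $\Theta$ be the diagonal matrix with entry $e^{\mu|u-s|}$ at $(k,u)$. It commutes with $P$ and $\mathcal R$. By (10) and Schur's test,
$$\|\Theta Ge_a\|^2\le\gamma,\qquad\|\Theta^{-1}Ge_b\|^2\le\gamma e^{-2\mu|s-t|},\qquad\|\Theta^{-1}G\Theta\|\le\gamma.$$
So the $n$th term is at most $q^ne^{-\mu|s-t|}$ in absolute value. The term $\mathbb E\,G_{ab}$ vanishes for $i\ne j$, and is otherwise at most $2e^{-2|s-t|}$. Summing,
$$K_\Lambda(a,b)\le\frac2{1-q}\,q^{\rho(i,j)}e^{-\mu|s-t|}.$$
Since $q\le e^{-\mu}$, this is the first claim.

For the second, replace $e_a,e_b$ in (11) by unit vectors $v,v'$ supported at time zero. Since $G$ is block diagonal, $\|Gv\|^2,\|Gv'\|^2\le\gamma$ and $|v^{\mathsf T}Gv'|\le1$. The total is at most $\sum_{n\ge0}q^n$. ∎

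## Appendix B. Proof of Lemma 5

*Small sets.* We first show that, for every choice of the couplings,
$$\|J_S\|\le18\sqrt d\qquad\text{whenever }S\subset Q,\ |S|\le d^8.\tag{12}$$
Eigenvalue bounds of this type for subgraphs of the cube are known [15], and the use of entropy for them is also known [16]. We include a short proof.

Let $\psi$ be a unit vector supported on $S$, and let $Y$ be a random vertex with law $\psi^2$. Let $\pi_k\le1/2$ be the conditional probability of the less likely value of $Y_k$ given the other coordinates. With expectations over $Y$,
$$|\psi^{\mathsf T}J\psi|\le2\sum_k\mathbb E\sqrt{\pi_k},\qquad\sum_k\mathbb E\,\pi_k\log\frac1{\pi_k}\le\sum_kH\big(Y_k\mid(Y_l)_{l\ne k}\big)\le H(Y)\le8\log d.$$
The function $\sqrt\pi\log(1/\pi)$ is unimodal. For $d\ge100$, its minimum on $[1/d,1/2]$ is $(\log d)/\sqrt d$. Thus, for all $\pi\in[0,1/2]$,
$$\sqrt\pi\le\frac1{\sqrt d}+\frac{\sqrt d}{\log d}\,\pi\log\frac1\pi.$$
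Summing over $k$ gives (12).

*General vectors.* Write a unit vector as $\psi=u+v$, where $u$ is its restriction to $\{i:\psi_i^2>d^{-6}\}$. This set and its neighbors contain at most $d^8$ vertices, so $\|J_Qu\|\le18\sqrt d$ by (12). Hence
$$|\psi^{\mathsf T}J_Q\psi-v^{\mathsf T}J_Qv|=|(u+2v)^{\mathsf T}J_Qu|\le36\sqrt d.$$
It follows that $\|J_Q\|\le36\sqrt d+F(J)$, where
$$F(J)=\sup\big\{|v^{\mathsf T}J_Qv|:\ \|v\|\le1,\ v_i^2\le d^{-6}\text{ for all }i\big\}.$$

The function $F$ is convex. Every admissible $v$ satisfies $\sum_{\text{edges}}v_i^2v_j^2\le d^{-5}$, so $F$ is $2d^{-5/2}$-Lipschitz. Theorem 1 with $n=2^d$ gives $\mathbf EF\le\mathbf E\|J_Q\|\le C\sqrt d$. Theorem 2 gives
$$\mathbf P(F>\mathbf EF+6)\le\exp(-36d^5/32)\le\exp(-d^5).\qquad∎$$
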